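# The second law on the surface of superfluids, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armas, Bhattacharya, Jain and Kundu showed that the ideal order currents on the surface of a relativistic superfluid bubble contain terms fixed by first order bulk transport. We solve the corresponding problem at every derivative order and in every dimension $d+1\ge 3$. We allow for parity violation, U(1) anomalies, multipole layers and jumps of the fluid variables across the surface. The local second law, imposed on pillboxes that contain the wall, forces the bulk and surface equilibrium currents to follow from a single partition function. When the leading dissipative matrices of the bulk and of the wall are positive definite, it requires nothing else. In particular, surface viscosities have no definite sign. We find all admissible partition functions in $3+1$ and $2+1$ dimensions. In $3+1$ dimensions we also give the first order stationary surface currents, in terms of second order bulk coefficients and 14 surface functions.

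## 1 Introduction and summary

Any real fluid ends somewhere, and there it meets another phase. On scales large compared with its thickness, the wall between the phases is a surface that carries energy, momentum and charge, and exchanges them with the bulk. The second law of thermodynamics relates the transport coefficients of this surface to each other and to those of the bulk. Our aim is to find all such relations for a bubble of superfluid.

For space-filling fluids the answer is known. Equilibrium currents follow from a partition function [2–4]. Bhattacharyya showed that this condition and the leading dissipative inequalities guarantee an entropy current at all orders [5]. The resulting transport was classified in [6], and for superfluids in [7], which asks whether the classification extends to surfaces.

For surfaces, the results we know of stop at low orders. Stationary uncharged fluids were treated to first order on the surface in [8]. Superfluid bubbles were treated at ideal surface order in [1], where the partition function and the entropy current were found to give the same constraints in $3+1$ and $2+1$ dimensions. Leading order surface currents are also known for polarized matter [9], higher-form fluids [10] and fluids with a parity anomaly [11]. Jumps of temperature and velocity are a classical topic in non-equilibrium thermodynamics [12, 13].

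The all-order bulk argument does not carry over as it stands. It completes squares by integrating by parts. At a surface, each such step leaves a flux of indefinite sign, and the normal derivatives in this flux cannot be integrated by parts again. We show that all these terms are controlled by the entropy produced in a layer of microscopic thickness next to the surface.

The rest of this section sets up the problem and states the results. In §2 we determine the partition function and the stationary surface currents. In §3 we prove the main result, and in §4 we discuss its scope. Two appendices contain technical steps.

### 1.1 Superfluid bubbles away from equilibrium

We work in $d+1$ dimensions, $d\ge2$, with a background metric $\mathcal G_{\mu\nu}$ and a gauge field $\mathcal A_\mu$ of field strength $\mathcal F_{\mu\nu}$. The superfluid fills the region $b=\{f>0\}$ and an ordinary charged fluid fills $e=\{f<0\}$. Near the time-like surface $\Sigma=\{f=0\}$ we take $f=-y$, with $y$ the signed proper distance, so that $n=dy$ is the outward normal.

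The superfluid velocity is $\xi=\mathcal A-d\phi$, and $\zeta$ is its part orthogonal to the fluid velocity $u$. We write $\Psi=(\mathcal G,\mathcal A,\phi)$, omitting $\phi$ in the exterior. A combined diffeomorphism and gauge transformation $\mathcal X=(\chi^\mu,\Lambda)$ acts as

$$
\begin{aligned}
\delta_{\mathcal X}\mathcal G_{\mu\nu}&=2\nabla_{(\mu}\chi_{\nu)}, &
\delta_{\mathcal X}\mathcal A_\mu&=\chi^\nu\mathcal F_{\nu\mu}+\partial_\mu\Lambda,\\
\delta_{\mathcal X}\phi&=\Lambda-\chi\cdot\xi, &
\delta_{\mathcal X}f&=-\chi\cdot n .
\end{aligned}\tag{1.1}
$$

Each phase has its own fluid variables $B=(\beta^\mu,\nu)=(u^\mu/T,\mu/T)$, smooth up to $\Sigma$. Unlike [1], we allow a jump $U=B_e-B_b$. The departure from equilibrium is measured by the *forces*

$$
X_b=\delta_{B_b}\Psi,\qquad X_e=\delta_{B_e}\Psi,\qquad Z=(\delta_{B_b}f,\;U)\big|_\Sigma .\tag{1.2}
$$

Equilibrium means that they all vanish.

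The fields $T,\nu,u,\zeta,n$ have order zero. The forces and $\mathcal F$ have order one, the Riemann tensor has order two, and each further derivative adds one. A *local expression* is a covariant, gauge invariant formal series in these data, with coefficients that are smooth in the zeroth order fields. The state $(T,\nu,\zeta)$ ranges over a compact convex set with non-empty interior, invariant under rotations of $\zeta$. On $\Sigma$ it refers to the superfluid side.

The constitutive relations are arbitrary local expressions for the following quantities.

- In the bulk we have $\mathcal J_b=(\tfrac12T_b^{\mu\nu},J_b^\mu,E_\phi)$ and $\mathcal J_e=(\tfrac12T_e^{\mu\nu},J_e^\mu)$.
- On the surface we have multipoles $\mathcal J_k$, $k\ge0$, with the same components as $\mathcal J_b$. The surface currents of [1] are in $\mathcal J_0$, and the others accompany derivatives of the delta function.
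- The surface also carries a normal force $E_f$ and exchange terms $\Pi_k$, $k\geq0$.

The surface quantities enter through

$$
\mathcal I[\mathcal X_b,\mathcal X_e]=\sum_k\mathcal J_k\cdot\nabla_n^k\delta_{\mathcal X_b}\Psi+E_f\,\delta_{\mathcal X_b}f+\sum_k\Pi_k\cdot\nabla_n^k(\mathcal X_e-\mathcal X_b).\tag{1.3}
$$

The equations of motion set $E_f$ and all the $\phi$ components to zero. They also require

$$
\int_b\mathcal J_b\cdot\delta_{\mathcal X_b}\Psi+\int_e\mathcal J_e\cdot\delta_{\mathcal X_e}\Psi+\int_\Sigma\mathcal I[\mathcal X_b,\mathcal X_e]=0\tag{1.4}
$$

for all compactly supported $\mathcal X_b,\mathcal X_e$. For $\mathcal X_b=\mathcal X_e$ this is the conservation of the total currents. For $\mathcal X_b=0$ it equates the flux into the exterior with $\Pi_0$.

### 1.2 The second law at the surface

We use the off-shell form of the second law [14, 6, 7]. Given local free energy currents $N_b,N_e$ in the bulk and $N_s$ tangent to $\Sigma$, define

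$$
\begin{aligned}
\Delta_{b,e}&=\nabla\cdot N_{b,e}-\mathcal J_{b,e}\cdot X_{b,e},\\
\Delta_s&=\nabla_\Sigma\cdot N_s-n\cdot(N_b-N_e)-\mathcal I[B_b,B_e].
\end{aligned}\tag{1.5}
$$

On solutions these are the rates of entropy production. To see this, insert $\mathcal X=\vartheta B$ in (1.4), with $\vartheta$ a test function. The terms with derivatives of $\vartheta$ turn $N^\mu$ into the entropy current $N^\mu-T^{\mu\nu}\beta_\nu-\nu J^\mu$.

The condition in [1] corresponds to $\Delta_s\ge0$, the entropy balance of a pillbox of zero height. Since a real wall has a thickness, we allow the pillbox a microscopic height $2\ell$ and consider

$$
\Delta_s^\ell=\Delta_s+\int_{-\ell}^0dy\,\Omega\,\Delta_b+\int_0^\ell dy\,\Omega\,\Delta_e .\tag{1.6}
$$

Here $\Omega(y)$ is the ratio of the volume elements of the surfaces at $y$ and at $0$. The integrands are Taylor expanded in $y$.

We say that **the second law holds** if, for every order $m$, there are a constant $\ell\ge0$ and local currents $N_b,N_e,N_s$ with the following property. Each of $\Delta_b$, $\Delta_e$ and $\Delta_s^\ell$ equals, up to $O(\partial^{m+1})$, a finite local expression that is non-negative for all values of its arguments.

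The entropy production is then non-negative in every region outside the wall and in every pillbox that spans it. The case $\ell=0$ is included. We explain in §3.3 why it is too restrictive in general.

### 1.3 Summary of results

In equilibrium we choose coordinates and a gauge with $\beta=\partial_t$ and

$$
ds^2=-T^{-2}(dt+a)^2+g_{ij}dx^idx^j,\qquad \mathcal A=\nu\,(dt+a)+A,\qquad \zeta=A-d\phi .\tag{1.7}
$$

By a *partition function* $W$ we mean the total flux, through a slice of constant $t$, of local currents that in equilibrium obey

$$
\nabla\cdot N_b=\nabla\cdot N_e=0,\qquad \nabla_\Sigma\cdot N_s=n\cdot(N_b-N_e).\tag{1.8}
$$

The choice $N=L\beta$, with arbitrary local scalars $L$, gives actions of the type used in [1]:

$$
W_{\rm inv}=\int_b\frac{\sqrt g}{T}L_b+\int_e\frac{\sqrt g}{T}L_e+\int_\Sigma\frac{\sqrt h}{T}L_s .\tag{1.9}
$$

Here $h$ is the metric induced by $g$. The zeroth order terms of $L_{b,e}$ are the pressures $P_{b,e}$.

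Leading order dissipation is described by symmetric matrices of two kinds.

- The bulk matrices $\mathsf Q_{b,e}$ contain the viscosities and conductivities. Apply a small uniform oscillation of $\Psi$, with frequency $\omega$, to a uniform equilibrium at fixed $B$. Then $\mathsf Q$ is defined by the time average $-\langle\mathcal J\cdot X\rangle=\langle X\cdot\mathsf QX\rangle+O(\omega^3)$.
- The wall matrix $\Gamma$ contains the wall friction, the slip friction and the conductances for heat and charge. Take uniform flows with $X_{b,e}=0$ and $N_{b,e}=P_{b,e}\beta_{b,e}$ on the two sides of a flat wall. Then $Z\cdot\Gamma Z$ is the part of $\Delta_s$ quadratic in $Z$.

Consider the following three conditions.

**(I)** There is a partition function such that, in equilibrium, every time-independent variation of compact support gives, per unit $t$,

$$
\delta W=\int_b\mathcal J_b\cdot\delta\Psi+\int_e\mathcal J_e\cdot\delta\Psi+\int_\Sigma\Big(\sum_k\mathcal J_k\cdot\nabla_n^k\delta\Psi+E_f\,\delta f\Big).\tag{1.10}
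$$

**(II)** In equilibrium, $\Pi_0=(n_\mu T_e^{\mu\nu},\,n_\mu J_e^\mu)$ and $\Pi_k=0$ for $k\ge1$.

**(III)** The matrices $\mathsf Q_b$, $\mathsf Q_e$ and $\Gamma$ are positive semi-definite.

> **Main result.**
>
> (a) The second law implies (I), (II) and (III).
>
> (b) If (I) and (II) hold and $\mathsf Q_b,\mathsf Q_e,\Gamma$ are positive definite, then the second law holds, whatever the values of all other bulk and surface coefficients.
>
> (c) For each $m$, any equilibrium currents obeying (I) and (II) occur in a theory that satisfies the second law to order $m$ with $\ell=0$.

By (a) and (c), conditions (I) and (II) are also the complete constraints on equilibrium currents for the zero-height law of [1]. Landau-type frames, in which $\mathsf Q$ is degenerate, and U(1) anomalies are covered in §3.4. The proof applies unchanged if one sets $U=0$ or replaces the exterior by the vacuum.

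In §2 we make (I) explicit. At all orders, $W$ is of the form (1.9) in $2+1$ dimensions. In $3+1$ dimensions there are only two further terms, and they produce no surface current. The inflow from the bulk is given at all orders by (2.4), and at first order on the surface by (2.7) and (2.8).

## 2 Stationary superfluid bubbles

### 2.1 The partition function in 3+1 and 2+1 dimensions

Split each current as $N=L\beta+V$ with $u\cdot V=0$, so that $N^t=L-a_iV^i$. Let $\mathbf V_{b,e}$ be the spatial $(d-1)$-forms dual to $V_{b,e}/T$. Let $\mathbf v$ be the $(d-2)$-form on $\Sigma$ dual to $V_s/T$. Orienting $\Sigma$ as the boundary of $b$, we have

$$
W=W_{\rm inv}-\int_ba\wedge\mathbf V_b-\int_ea\wedge\mathbf V_e-\int_\Sigma a\wedge\mathbf v ,\tag{2.1}
$$

and (1.8) becomes

$$
d\mathbf V_b=d\mathbf V_e=0,\qquad d\mathbf v=(\mathbf V_b-\mathbf V_e)|_\Sigma .\tag{2.2}
$$

If $\boldsymbol\alpha$ is a local form, then $(\mathbf V_b,\mathbf v)=(d\boldsymbol\alpha,\boldsymbol\alpha)$ solves (2.2). By Stokes' theorem it contributes $-\int_bda\wedge\boldsymbol\alpha$, which belongs to $W_{\rm inv}$. The same holds for $(\mathbf V_e,\mathbf v)=(d\boldsymbol\alpha,-\boldsymbol\alpha)$ and for exact $\mathbf v$. We may therefore work modulo these solutions.

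We use a lemma of Wald [15]. Suppose that a $p$-form, with $p$ below the dimension of the manifold, is linear in an arbitrary tensor field and its derivatives, and is closed for every choice of that field. Then it is $d$ of a form built covariantly from that field, the coefficients and their derivatives. For $p=0$ it vanishes.

Given an identically closed local $p$-form, deform $(T,\nu,\zeta)$ along a straight line to a constant state with $\zeta=0$. The linearization of the form is closed for every variation, so the lemma makes its derivative along this line exact. Up to an exact form, we are left with a polynomial in the curvature of $g$, in $da$ and $dA$, and in their derivatives.

The same step works on $\Sigma$. In Gaussian coordinates with $a_y=0$, all normal derivatives of the fields are unconstrained tensors on $\Sigma$. They can be deformed to zero as well.

Next we use a scaling argument of Gilkey's type [16]. Assign dimension two to the curvature, $da$ and $dA$, and dimension one to a derivative. Under $g\to c^2g$, a $p$-form of dimension $D$ scales as $c^{p-D}$, so each such piece is closed separately. The lemma, applied to the metric variation and evaluated at $\delta g=g$, shows that the piece is exact unless $D=p$.

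Only a few forms remain. For $p=0$ there is a constant, and for $p=1$ there is nothing. For $p=2$ in three dimensions there are $da$ and $dA$, since no two-form is linear in the Ricci tensor.

In $2+1$ dimensions we can thus set $\mathbf V_{b,e}=0$, and then $\mathbf v$ is a constant. Its contribution is proportional to $\oint a=\int_bda$, so $W=W_{\rm inv}$.

In $3+1$ dimensions, $dA=d\zeta$ is exact inside the bubble, so its coefficient there can be chosen freely. We take $\mathbf V_{b,e}=c_{b,e}\,da+c'\,dA$, which gives $d\mathbf v=(c_b-c_e)\,da$. Evaluate this on a flat surface with constant $T$, $\nu$ and $da$, and all other data zero. There $\mathbf v$ vanishes by rotational symmetry, so $c_b=c_e\equiv c$. Then $\mathbf v$ is a closed one-form and hence exact. We conclude that, at all orders,

$$
W=W_{\rm inv}\quad(d=2),\qquad\quad W=W_{\rm inv}-\int_{b\,\cup\,e}a\wedge(c\,da+c'\,dA)\quad(d=3).\tag{2.3}
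$$

### 2.2 Surface currents at all orders

Choose Gaussian coordinates for the background and keep them fixed under variations. Let $\psi=(T,\nu,a_i,g_{ij},A_i,\phi)$ and $\psi_k=\partial_y^k\psi$. Let $\mathcal L_b,\mathcal L_e,\mathcal L_s$ be the three densities in (2.1), including their measures. We write $\delta_\parallel$ for the variational derivative in which only tangential derivatives are integrated by parts.

Integrating the $y$ derivatives by parts in the two bulk regions leaves the surface term $\int d^{d-1}x\sum_kp_k\,\delta\psi_k$, with

$$
p_k=\frac{\delta_\parallel\mathcal L_s}{\delta\psi_k}+\sum_{j\ge0}(-\partial_y)^j\,\frac{\delta_\parallel(\mathcal L_b-\mathcal L_e)}{\delta\psi_{k+j+1}}\bigg|_{y=0}.\tag{2.4}
$$

Comparison with (1.10) gives the $\mathcal J_k$. The sum in (2.4) is the jump in the usual Ostrogradsky momentum. It is the all-order version of the inflow found in [1], and the main result says that no other stationary surface currents are possible. The last term of (2.3) has the same density on both sides, so it drops out.

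### 2.3 First order surface currents in 3+1 dimensions

Write $T^{\mu\nu}=\mathcal Eu^\mu u^\nu+2u^{(\mu}q^{\nu)}+\tau^{\mu\nu}$ and $J^\mu=\rho u^\mu+j^\mu$, with $q,\tau,j$ orthogonal to $u$. From (1.7),

$$
\tfrac12T^{\mu\nu}\delta\mathcal G_{\mu\nu}+J^\mu\delta\mathcal A_\mu=\mathcal E\frac{\delta T}{T}+\rho T\,\delta\nu-\frac{q^i-\mu j^i}{T}\delta a_i+j^i\delta A_i+\tfrac12\tau^{ij}\delta g_{ij}.\tag{2.5}
$$

Let $D_i$ and $R$ be the covariant derivative and scalar curvature of $g$. Through second order, each bulk Lagrangian can be brought to the form

$$
L=P+G(\partial_iT,\partial_i\nu,da,D_i\zeta_j)+r\,R .\tag{2.6}
$$

Here $G$ has linear and quadratic terms, and all coefficients depend on $(T,\nu,\zeta)$. In the exterior, $\zeta$ enters only through $dA=d\zeta$.

To reach (2.6), integrate second derivatives by parts, which only changes $L_s$. The remaining curvature scalar $R_{ij}\zeta^i\zeta^j=\zeta^i[D_j,D_i]\zeta^j$ is removed in the same way.

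The surface currents then have three contributions. The first comes from $G\equiv G_b-G_e$. Put $\pi^{ij}=\partial G/\partial(D_i\zeta_j)$ and $\lambda=n\cdot\zeta$. Using

$$
\delta(D_i\zeta_j)=D_i\delta\zeta_j-\zeta^k\big(D_{(i}\delta g_{j)k}-\tfrac12D_k\delta g_{ij}\big)
$$

and comparing the boundary term with (2.5), we find

$$
\begin{gathered}
\mathcal E_s=Tn_i\frac{\partial G}{\partial(\partial_iT)},\qquad
\rho_s=\frac{n_i}{T}\frac{\partial G}{\partial(\partial_i\nu)},\qquad
j_s^j=n_i\pi^{ij},\\
q_s^j=\mu j_s^j-Tn_i\frac{\partial G}{\partial(\partial_ia_j)},\qquad
\tau_s^{jk}=\lambda\pi^{(jk)}-n_i\pi^{(ij)}\zeta^k-n_i\pi^{(ik)}\zeta^j .
\end{gathered}\tag{2.7}
$$

As a check, take the first order terms used in [1],

$$
G=\frac{f_1}{T}\zeta\cdot\partial T+Tf_2\,\zeta\cdot\partial\nu+\epsilon^{ijk}\zeta_i(\alpha_4\partial_ja_k+\alpha_5\partial_jA_k).
$$

With $\bar n^i=\epsilon^{ijk}\zeta_jn_k$, equation (2.7) gives $\mathcal E_s=\lambda f_1$, $\rho_s=\lambda f_2$, $j_s=\alpha_5\bar n$, $q_s=(\mu\alpha_5-T\alpha_4)\bar n$ and $\tau_s=0$. These are the inflow terms of [1]. The quadratic part of $G$ gives the next order, where the inflow also produces a surface stress.

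The second contribution comes from the curvature term. Set $\hat r=(r_b-r_e)/T$, and let $K_{ab}$ be the extrinsic curvature, with trace $K=D_in^i$. Separate a Gibbons–Hawking term by writing $L_s=2T\hat rK+L_s'$. The standard boundary variation of these two terms is

$$
\int_\Sigma\sqrt h\,\Big\{\big[\hat r\,(Kh^{ab}-K^{ab})+h^{ab}\partial_n\hat r\big]\delta g_{ab}+2K\,\delta\hat r\Big\}.\tag{2.8}
$$

The third contribution is the variation of $L_s'$, whose zeroth order term is minus the surface tension. To list its first order terms, let $\tilde\zeta\ne0$ be the tangential part of $\zeta$, and use the frame $e_1=\tilde\zeta/|\tilde\zeta|$, $e_2=n\times e_1$, $n$.

There are 21 first order scalars: three each from $\partial_iT$, $\partial_i\nu$, $da$ and $K_{ab}$, and nine from $D_i\zeta_j$. The four tangential derivatives of $\tilde\zeta$ are equivalent to $\partial_1|\tilde\zeta|$, $\partial_2|\tilde\zeta|$, the divergence and the curl. Integration by parts along $\Sigma$ removes the last two, leaving 19.

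The leading equations of motion reduce this further. With $\partial P_b/\partial\zeta_i=-F\zeta^i$, the variations of $f$ and $\phi$ give

$$
P_b-P_e=O(\partial),\qquad F\lambda=O(\partial),\qquad D_i(F\zeta^i/T)=O(\partial^2).\tag{2.9}
$$

Assume that $F\neq0$ and that the two phases have different charge densities. The first equation then eliminates $\nu$, $\partial_1\nu$ and $\partial_2\nu$. The second eliminates $\lambda$, $\partial_1\lambda$ and $\partial_2\lambda$. The third eliminates $n^in^jD_i\zeta_j$. We are left with the 14 scalars of table 1, each multiplied by a function of $T$ and $|\tilde\zeta|$.

| Parity | First order scalars |
|---|---|
| even (8) | $\partial_1T,\ \ \partial_1\lvert\tilde\zeta\rvert,\ \ \partial_nT,\ \ \partial_n\nu,\ \ (da)_{n1},\ \ (dA)_{n1},\ \ K_{11},\ \ K_{22}$ |
| odd (6) | $\partial_2T,\ \ \partial_2\lvert\tilde\zeta\rvert,\ \ (da)_{n2},\ \ (da)_{12},\ \ (dA)_{n2},\ \ K_{12}$ |

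*Table 1. Surface terms in $3+1$ dimensions, modulo total derivatives and the leading equations of motion.*

For an uncharged fluid only $\partial_nT$, $(da)_{12}$ and $K$ survive, in agreement with [8].

The second equation in (2.9) is the leading part of an equation in [1], where the size of $\lambda$ was left open. Read order by order, it shows that $\lambda$ is a first order quantity. This stays true away from equilibrium, since the forces have order one. The terms $\lambda f_{1,2}$ are therefore of ideal order only off shell.

## 3 Surface dynamics

We now prove the main result. By appendix A, the arguments of a local expression split into independent *hydrostatic data* and *force data*. We call an expression *bilinear* if each of its terms contains at least two force data.

### 3.1 Constraints from the second law

Assume that the second law holds. Fix a large $m$, together with the corresponding $\ell$ and $N$.

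*No entropy is produced in equilibrium.* Suppose that the equilibrium value of $\Delta_b$ has its lowest non-zero term at order $j\le m$. Scaling the data shows that this term is non-negative. It is also a spatial divergence.

Any hydrostatic data at a point are realized by a stationary configuration that is uniform outside a small ball (appendix A). On such a configuration the term integrates to zero, so it vanishes at the point. This is a contradiction. Hence $N_b$, and likewise $N_e$, is conserved in equilibrium up to $O(\partial^{m+1})$.

At zeroth order, the divergence of $N_b$ contains $(\partial N^i/\partial\zeta_j)D_i\zeta_j$ with $D_i\zeta_j$ arbitrary. So $N^i$ does not depend on $\zeta$, and it vanishes by isotropy. Thus the spatial parts of $N_{b,e}$ vanish in every uniform equilibrium.

Now take an equilibrium term of $\Delta_s^\ell$ of order $j<m$. The integrals in (1.6) do not contribute to it. Integrate it over $\Sigma$, for a configuration that is uniform, with a flat wall, outside a ball. The term $\nabla_\Sigma\cdot N_s$ gives zero. The fluxes of $N_b$ and $N_e$ also give zero, because their spatial parts are conserved and compactly supported. The same positivity argument then shows that $\Delta_s^\ell=O(\partial^m)$ in equilibrium.

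*There are no terms linear in the forces.* Let $\mathcal P$ be any of the three non-negative expressions. Let $\mathcal P_1$, of order $j$, be its lowest term linear in the force data. Multiply each datum of order $k$ by $\epsilon^k$, and each force datum by a further factor $s$ with $|s|\le1$. Then

$$
\mathcal P=O(\epsilon^m)+s\,\epsilon^j\big(\mathcal P_1+O(\epsilon)\big)+O(s^2\epsilon^2).\tag{3.1}
$$

If $2j\le m$, the choice $s=\pm\epsilon^{j-1}$ gives $\mathcal P=\pm\epsilon^{2j-1}\mathcal P_1+O(\epsilon^{2j})$. This forces $\mathcal P_1=0$. So $\Delta_b$, $\Delta_e$ and $\Delta_s^\ell$ are bilinear through order $m/2$. By (1.6), so is $\Delta_s$.

The next two steps use only this property. The identities they involve split according to the number of derivatives, and any given piece is covered by taking $m$ large enough.

*Condition (I).* Set $U=0$, and use coordinates and a gauge in which $\delta_B=\partial_t$. Take a family of stationary configurations of $(\Psi,\Sigma)$ that differ only in a compact region, and run through it slowly, with parameter $\sigma=\epsilon t$. Integrate (1.5) over a slice and add the three terms.

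The divergences and the flux $n\cdot(N_b-N_e)$ combine into the time derivative of the total flux of $N$ through the slice. To first order in $\epsilon$ this is $\epsilon\,dW/d\sigma$, where $W$ is the equilibrium flux. By the first step, $W$ is a partition function. The remaining terms are $-\epsilon$ times the right side of (1.10), with $\delta=d/d\sigma$. The sum is $O(\epsilon^2)$ because the $\Delta$'s are bilinear. This proves (I).

*Condition (II).* Start from equilibrium and set $B_e=B_b+\epsilon\mathcal X$, with $\mathcal X=(\chi,\Lambda)$ of compact support in spacetime. In the variation of $\int_e\Delta_e+\int_\Sigma\Delta_s$, the terms with $N$ cancel by Stokes' theorem. The term of order $\epsilon$ must vanish, so

$$
\int_e\mathcal J_e\cdot\delta_{\mathcal X}\Psi+\int_\Sigma\sum_k\Pi_k\cdot\nabla_n^k\mathcal X=0 .\tag{3.2}
$$

Integrating the first term by parts leaves $-n_\mu(T_e^{\mu\nu}\chi_\nu+J_e^\mu\Lambda)$ on $\Sigma$. The interior values of $\mathcal X$, its value on $\Sigma$ and its normal derivatives there can all be chosen independently. This proves (II).

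*Condition (III).* The leading term of $\Delta_{b,e}$ is now a non-negative quadratic form in $X$. For a uniform periodic perturbation, $\nabla\cdot N$ averages to zero. This form is therefore $X\cdot\mathsf QX$, whichever $N$ was chosen.

For uniform flows with $X_{b,e}=0$, the integrals in (1.6) vanish. The first step and (I) give $N_{b,e}=P_{b,e}\beta_{b,e}$. Hence $\Delta_s^\ell=Z\cdot\Gamma Z+O(Z^3)$, and $\Gamma\ge0$. This completes part (a).

### 3.2 Surface entropy current at all orders

Assume (I) and (II), and let $\mathsf Q_b,\mathsf Q_e,\Gamma$ be positive definite. Fix an order $m\ge2$.

*Removing the linear terms.* Start with currents $N$ whose flux is $W$, extended away from equilibrium in any way. By (1.8), all three $\Delta$'s vanish in equilibrium.

Integrate their linear terms by parts, first in the bulk and then along $\Sigma$, and absorb the divergences in $N$. This changes $N$ only by terms containing forces, so $W$ is unchanged. The linear terms now have the form $\mathcal R_{b,e}\cdot X_{b,e}$ in the bulk. On $\Sigma$ they have the form (1.3), with further coefficients $\mathcal R$.

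If we add the $\mathcal R$'s to the constitutive relations, the entropy production becomes bilinear. By §3.1, the shifted relations obey (I), with the same $W$, and (II). The original relations obey them too. These conditions fix the equilibrium value of every coefficient, so each $\mathcal R$ vanishes in equilibrium. Hence the original $\Delta_b$, $\Delta_e$ and $\Delta_s$ are themselves bilinear.

*The bulk.* As in §3.1, the leading term of $\Delta_{b,e}$ is $X\cdot\mathsf QX$. By appendix B we can add bilinear terms to $N_{b,e}$ so that

$$
\Delta_{b,e}=\hat X_{b,e}\cdot\mathsf Q_{b,e}\hat X_{b,e},\tag{3.3}
$$

where $\hat X=X+O(\partial^2)$ is related to $X$ by a formally invertible differential operator. The added currents contribute to $\Delta_s$ a flux of indefinite sign, bilinear in $X$.

*The surface.* Put $\hat X_k=\nabla_n^k\hat X|_\Sigma$, which has order at least $k+1$. By appendix A, every force datum on $\Sigma$ is a combination of $Z$, the $\hat X_k$ and their tangential derivatives. A bilinear term containing $\hat X_k$ with $k>m-2$ has order greater than $m$. It is therefore enough to keep the finite list

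$$
Y=\big(Z;\ \hat X_{b,0},\dots,\hat X_{b,m-2};\ \hat X_{e,0},\dots,\hat X_{e,m-2}\big).\tag{3.4}
$$

Relations among these entries do no harm, since we will prove positivity for arbitrary $Y$.

Write $\Delta_s=Y\cdot\mathsf RY+\dots$, where the matrix $\mathsf R$ depends only on zeroth order data. The dots stand for bilinear terms that have a tangential derivative or a coefficient of positive order. Evaluating on uniform flows shows that the $ZZ$ block of $\mathsf R$ is $\Gamma$. Its other entries are arbitrary, but they do not depend on $\ell$.

Now insert (3.3) in the integrals of (1.6). Derivatives of $\Omega$ and $\mathsf Q$ only contribute to the dots. From each side, the remaining terms are

$$
\sum_{j,k=0}^{m-2}\frac{(\pm1)^{j+k}\,\ell^{\,j+k+1}}{j!\,k!\,(j+k+1)}\,\hat X_j\cdot\mathsf Q\hat X_k\ \ge\ \kappa\,\ell\sum_{k=0}^{m-2}\Big(\frac{\ell^k}{k!}\Big)^2\hat X_k\cdot\mathsf Q\hat X_k .\tag{3.5}
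$$

The upper sign refers to the exterior. The number $\kappa$ is the least eigenvalue of the Hilbert matrix $1/(j+k+1)$. It is positive, because this is the Gram matrix of the monomials on $[0,1]$.

Thus $\Delta_s^\ell=Y\cdot\mathsf M_\ell Y+\dots$, with

$$
\mathsf M_\ell=\begin{pmatrix}\Gamma&\mathsf R_{ZX}\\ \mathsf R_{XZ}&\mathsf R_{XX}+\mathsf H_\ell\end{pmatrix},\tag{3.6}
$$

where $\mathsf H_\ell$ is the sum of the two forms (3.5). Its least eigenvalue tends to infinity with $\ell$, uniformly on the compact set of states. For large enough $\ell$, the Schur complement

$$
\mathsf R_{XX}+\mathsf H_\ell-\mathsf R_{XZ}\Gamma^{-1}\mathsf R_{ZX}
$$

is therefore positive definite, and so is $\mathsf M_\ell$. This $\ell$ depends on $m$ and on the transport coefficients, but not on the flow.

Only tangential derivatives of $Y$ now appear, and these can be integrated by parts on $\Sigma$. Appendix B, applied on $\Sigma$, gives a correction to $N_s$ after which

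$$
\Delta_s^\ell=\hat Y\cdot\mathsf M_\ell\hat Y+O(\partial^{m+1}).\tag{3.7}
$$

This correction does not affect the bulk. Truncating $\hat X$ and $\hat Y$ at order $m$ in (3.3) and (3.7) gives the required non-negative expressions. This proves part (b).

*The zero-height law.* Take any equilibrium currents obeying (I) and (II). Adding large negative multiples of the forces to $\mathcal J_{b,e}$, $E_f$ and $\Pi_0$ makes $\mathsf Q_{b,e}$ and $\Gamma$ positive definite. Part (b) then applies, with some $\ell$.

The integrals in (1.6) are bilinear. Use $X_e=X_b+\delta_U\Psi$ in them, and integrate by parts along $\Sigma$. They take the form $-\mathcal I[B_b,B_e]$, with coefficients that vanish in equilibrium. Add these coefficients to the surface constitutive relations. The new theory has the same equilibrium currents, and its $\Delta_s$ equals the old $\Delta_s^\ell$ after a shift of $N_s$. This proves part (c).

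### 3.3 The sign of the surface viscosity

Surface viscosities enter (3.6) through $\mathsf R_{XX}$, so part (b) puts no restriction on them. It is instructive to see what replaces the usual inequality.

Let $d\ge3$. Take a flat wall with $\zeta=0$ and $U=0$, and turn on a small oscillating metric component $\mathcal G_{xz}=\gamma(t)$ along the wall. Define the shear viscosities by the dissipative response

$$
T^{xz}=-\big[\eta_b\,\theta(-y)+\eta_e\,\theta(y)+\eta_s\,\delta(y)\big]\dot\gamma ,
$$

where the dot is a proper time derivative. The bulk fields are invariant under the rotation $(x,y,z)\to(z,-y,x)$. Hence $n\cdot N_{b,e}=0$ for every choice of free energy current. Averaging (1.6) over time gives

$$
\langle\Delta_s^\ell\rangle=\big[\eta_s+\ell(\eta_b+\eta_e)\big]\frac{\langle\dot\gamma^2\rangle}{T}+O(\omega^3),
$$

and therefore

$$
\eta_s\ \ge\ -\ell\,(\eta_b+\eta_e).\tag{3.8}
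$$

For $\ell=0$ this is the familiar condition $\eta_s\ge0$.

Now resolve the wall into a viscosity profile $\eta(y)>0$, equal to $\eta_b$ for $y<-\ell$ and to $\eta_e$ for $y>\ell$. Its entropy production $\eta(y)\dot\gamma^2/T$ is non-negative at every point. Its surface viscosity is

$$
\eta_s=\int_{-\ell}^{\ell}\eta\,dy-\ell(\eta_b+\eta_e),
$$

which can take any value above the bound (3.8). If $\eta_b=\eta_e$, this value does not even depend on where $\Sigma$ is placed.

So (3.8) is sharp, and the law with $\ell=0$ rejects consistent walls. A negative $\eta_s$ only sets a minimum thickness for the wall. The interpretation of surface viscosities as excess quantities is old [17], and it is well known that excess quantities need not be positive (see e.g. [18]). What part (b) adds is that no further condition appears at any order.

### 3.4 Hydrodynamic frames and anomalies

In a Landau-type frame, $\mathsf Q$ is positive only on those forces that the conservation laws leave independent. Consider the bulk conservation laws that follow from (1.4),

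$$
\mathcal H=\big(\nabla_\mu T^{\mu\nu}-\mathcal F^{\nu\mu}J_\mu+E_\phi\xi^\nu,\ \ \nabla\cdot J-E_\phi\big).
$$

By (I) and the invariance of $W$, they vanish in equilibrium. Thus $\mathcal H=\mathsf AX+O(\partial^2)$ for some matrix $\mathsf A$.

If $\mathsf Q$ is positive definite on $\ker\mathsf A$, then $\mathsf Q+c\,\mathsf A^{\sf T}\mathsf A$ is positive definite for large $c$, by Finsler's lemma. We can then run §3.2 with $\Delta_{b,e}+c|\mathcal H|^2$ in place of $\Delta_{b,e}$, taking the norm with $\mathcal G_{\mu\nu}+2u_\mu u_\nu$. The added term vanishes on solutions. In such frames the entropy current therefore satisfies the second law on shell.

Next let $d$ be odd, and let both phases have the same U(1) anomaly $\nabla\cdot J=\mathfrak a$. This adds $-\nu\mathfrak a$ to $\Delta_{b,e}$. Loganayagam [14] constructed local currents $(\mathcal J_A,N_A)$ of order $(d-1)/2$ for which the resulting $\Delta$ vanishes identically. Use this solution in each phase, with $\Pi_0$ equal to its exterior flux and no other surface term. Its surface production is

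$$
\Delta_{s,A}=n\cdot\big(N_A[B_e]-N_A[B_b]\big)-\Pi_0\cdot U ,\tag{3.9}
$$

which vanishes for $U=0$.

Linearize the identity $\int_e\Delta_e=0$ in $U$ about equilibrium, and integrate by parts as in (3.2). The boundary term shows that the linear part of (3.9) integrates to zero for every compactly supported $U$. It is thus a divergence on $\Sigma$, which we absorb in $N_s$.

What remains of (3.9) is bilinear. It vanishes for uniform flows, so it does not contribute to $\Gamma$. Such a term affects none of the arguments in §3.1 and §3.2. The main result therefore holds for anomalous fluids, with (I)–(III) imposed on the currents after the anomalous solution has been subtracted. In particular, it is the subtracted bulk coefficients that enter (2.4) and (2.7).

## 4 Discussion

The agreement between the partition function and the entropy current, found in [1] at ideal surface order, holds at every order and in every dimension $d+1\geq3$. All equality constraints on surface transport follow from (I) and (II). For a wall of finite thickness, the only inequalities are the leading ones in the bulk and those on the wall matrix $\Gamma$. For a U(1) superfluid with non-degenerate dissipation, this answers the question raised in [7].

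The result has the usual limits of an entropy current analysis. It concerns a formal derivative expansion, and we have not bounded the growth of $\ell$ with the order. Necessity was proved for the off-shell form of the second law. Sufficiency is not claimed when $\Gamma$ has a zero eigenvalue, or when $\mathsf Q$ has one on $\ker\mathsf A$. At least one dissipative bulk phase is needed, so part (b) says nothing about an isolated membrane.

We have not imposed Onsager relations, which are a separate requirement, nor studied whether the truncated boundary value problem is well posed. Gravitational anomalies and the Galilean superfluids of [1] are natural next cases.

## A Independent data

Choose coordinates and a gauge with $\beta=\partial_t$ and $\nu=\mathcal A_t$, using $B_b$ on the surface. By (1.1), $\delta_B$ then acts as $\partial_t$. We parametrize the fields as in (1.7), now with time dependence.

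The remaining transformations are time-independent spatial diffeomorphisms, shifts of $t$ and U(1) transformations. At a given point we fix them, order by order in the Taylor expansion, by imposing normal coordinates for $g$ and radial gauges for $a$ and $A$ on the slice through the point. Only a rotation is left. The remaining Taylor coefficients are therefore independent covariant tensors, and every local expression is a function of them. On the surface we add the Taylor coefficients of $U$ and of the graph describing $\Sigma$.

The force data are the coefficients that contain a $t$ derivative, together with those of $U$. The other coefficients are the hydrostatic data. We use three consequences of this description.

First, the force data are linear combinations of the forces and their covariant derivatives. Hence so is any local expression that vanishes in equilibrium.

Second, the normal derivatives of $U=(\chi,\Lambda)$ require no further forces. For the metric and gauge field components we have $X_e-X_b=\delta_U\Psi$. With $a$ a tangential index, this gives

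$$
\nabla_n\chi_n=\tfrac12\delta_U\mathcal G_{nn},\qquad
\nabla_n\chi_a=\delta_U\mathcal G_{na}-\nabla_a\chi_n,\qquad
\nabla_n\Lambda=\delta_U\mathcal A_n-\chi^\mu\mathcal F_{\mu n}.
$$

By iteration, $\nabla_n^kU$ is expressed through $X_b$, $X_e$, $Z$ and their derivatives, and has order $k$ for $k\ge1$. Commuting derivatives puts all normal derivatives of $X$ innermost, at the cost of curvature coefficients.

Third, any finite set of hydrostatic data over an interior state is realized by a stationary configuration that is uniform outside a small ball. It suffices to multiply the departure of the Taylor polynomial from the uniform configuration by a cutoff function. If the ball is small, the state stays in the allowed set. Identities proved in this way extend to boundary states by continuity.

## B Completing the square

The following step is a version of the bulk construction in [5–7]. We use it both in spacetime and on $\Sigma$.

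Let $Y$ be a finite list of tensors of order at least one. Let $\mathsf M$ be a positive definite symmetric matrix that depends on zeroth order data. Define the *weight* of a term bilinear in $Y$ as the number of derivatives on its two factors of $Y$ plus the order of its coefficient.

Consider $Y\cdot\mathsf MY+\mathcal B$, where every term of $\mathcal B$ has weight at least $s\ge1$. Integration by parts does not lower the weight. It gives $\mathcal B=Y\cdot\mathcal DY+\nabla\cdot V$, for a differential operator $\mathcal D$ and a bilinear current $V$. With $Y'=Y+\tfrac12\mathsf M^{-1}\mathcal DY$,

$$
Y\cdot\mathsf MY+\mathcal B=Y'\cdot\mathsf MY'-\tfrac14\,\mathcal DY\cdot\mathsf M^{-1}\mathcal DY+\nabla\cdot V .\tag{B.1}
$$

Substitute $Y=\sum_{j\ge0}(-\tfrac12\mathsf M^{-1}\mathcal D)^jY'$ in the middle term. It becomes bilinear in $Y'$, with weight at least $2s$.

Repeating this step doubles the weight of the remainder each time, so each order is changed only finitely often. In the limit,

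$$
Y\cdot\mathsf MY+\mathcal B=\hat Y\cdot\mathsf M\hat Y+\nabla\cdot\hat V ,\tag{B.2}
$$

with $\hat V$ bilinear and $\hat Y$ related to $Y$ by a formally invertible operator. Subtracting $\hat V$ from the free energy current gives (3.3) and (3.7).
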